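\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\setm}{\setminus}
\newcommand{\Cp}{C_p}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Nploc}{N^{1,p}_{\rm loc}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\diam}{diam}

\title{A direct proof that $p$-path open sets are quasiopen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small
{\bf Abstract}.
Bj\"orn, Bj\"orn and Mal\'y proved that $p$-path open sets are quasiopen
in every complete metric space with a doubling measure and a
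$p$-Poincar\'e inequality, $1\le p<\infty$.
We give a short proof of this theorem from the definitions.
It needs neither the measurability theorem for functions with
$p$-integrable upper gradients, nor the quasicontinuity of Newtonian
functions, nor any approximation in Sobolev spaces.
The exceptional open set is written down explicitly.}

\bigskip

\noindent{\small \emph{Key words and phrases}:
Capacity, doubling measure, maximal function, metric space,
$p$-path open, Poincar\'e inequality, quasicontinuous, quasiopen.}

\section{Introduction}

In Sobolev theory on a metric space there are two natural ways for a set
to be almost open.
It is \emph{quasiopen} if it becomes open after adding an open set of
arbitrarily small capacity, and it is \emph{$p$-path open} if its preimage
under $p$-almost every curve is open.
Shanmugalingam~\cite[Remark~3.5]{Sh-harm} observed that the first property
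implies the second.
The converse is the main result of
Bj\"orn--Bj\"orn--Mal\'y~\cite[Theorem~1.1]{BBM}, and the purpose of this
note is to prove it in a simpler way.

\begin{thm}\label{thm-main}
Let $1\le p<\infty$, and let $X$ be a complete metric space with a doubling
measure supporting a $p$-Poincar\'e inequality.
If $U\subset X$ is $p$-path open, then $U$ is quasiopen, and hence measurable.
\end{thm}

The proof in~\cite{BBM} represents a bounded $U$ as $\{x:u(x)>0\}$ for a
function $u$ with an upper gradient in $L^p$, and then appeals to two
substantial theorems.
The function $u$ is measurable by
J\"arvenp\"a\"a--J\"arvenp\"a\"a--Rogovin--Rogovin--Shanmugalingam~\cite[Theorem~1.11]{JJRRS}.
It is therefore Newtonian, and so quasicontinuous by
Bj\"orn--Bj\"orn--Shanmugalingam~\cite[Theorem~1.1]{BBS}.
The latter result depends in turn on the density of Lipschitz functions
in $\Np(X)$, on the relation between norm convergence and quasiuniform
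convergence, and on the outer regularity of the capacity at its null sets.
Eriksson-Bique--Poggi-Corradini~\cite{EBPC} have since proved density of
continuous functions and quasicontinuity in locally complete spaces, but the
measurability of $u$ remains a separate step.
Bj\"orn--Bj\"orn--Lahti~\cite{BBL} extended Theorem~\ref{thm-main} to
local assumptions by a reduction to the global case.

We use none of these results.
Instead of studying a function built from the unknown set $U$, we study
the distance
\begin{equation}\label{eq-dist}
   d_\sigma(x,y)=\inf_\ga\int_\ga\sigma\,ds
\end{equation}
associated with a Borel function $\sigma:X\to[1,\infty]$.
Here $\ga$ runs over all rectifiable curves from $x$ to $y$, including
constant ones.
We only ever integrate distances to \emph{closed} sets.
For lower semicontinuous $\sigma$ these are lower semicontinuous, so no
question of measurability arises and their strict superlevel sets are open.
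This leads to the following estimate, in which $U$ does not appear.

\begin{thm}\label{thm-dist}
Let $X$ be as in Theorem~\ref{thm-main}, let $0\le\rho\in L^p(X)$ be lower
semicontinuous, and let $\eps>0$.
Then there are an open set $G$ with $\Cp(G)<\eps$ and finite constants
$C,L_1,L_2,\ldots$ such that
\begin{equation}\label{eq-main}
   d_{\rho+1}(x,y)\le \frac{C}{j}+L_j\,d(x,y)
   \quad\text{for all } x,y\in X\setm G \text{ and } j=1,2,\ldots.
\end{equation}
In particular, $d_{\rho+1}$ and $d$ define the same topology on $X\setm G$.
\end{thm}

Theorem~\ref{thm-main} follows from this in one paragraph.
The whole argument uses only Ascoli's theorem, the Vitali--Carath\'eodory
theorem, the weak type maximal inequality and the subadditivity of the capacity.
The quasicontinuity of Newtonian functions now becomes a consequence, and
we recover Theorems~1.2 and~1.3 of~\cite{BBM} as well.

\begin{cor}\label{cor-qcont}
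Let $X$ be as in Theorem~\ref{thm-main}, and let $U\subset X$ be quasiopen.
\begin{enumerate}
\item[\textup{(a)}]
A function $u:U\to[-\infty,\infty]$ is quasicontinuous exactly when it is
finite q.e.\ and continuous along $p$-almost every curve in $U$.
\item[\textup{(b)}]
All functions in $\Nploc(U)$ are quasicontinuous.
\end{enumerate}
\end{cor}

Several of the ingredients are known, although we prove them here.
The concatenation of curves in the proof of Theorem~\ref{thm-main} is taken
from~\cite{BBM}.
Lemma~\ref{lem-lsc} is standard; arguments of this kind are used
in~\cite[Section~3]{BBS} to enclose sets of zero capacity in small open sets,
and in~\cite{EBPC}.
Lemma~\ref{lem-good} is a weak form of the $A_p$-connectivity of
Eriksson-Bique~\cite{EB}, see also Keith~\cite{Keith}.
Our proof of it avoids the quasiconvexity and truncation used in~\cite{EB},
and ends with the usual telescoping argument, as in
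Haj\l asz--Koskela~\cite{HaKo}.
Cutting at a level set of the maximal function is the familiar device from
Lipschitz truncation, cf.\ Shanmugalingam~\cite[Theorem~4.1]{Sh-rev}.
Testing a capacity with distances to sets of almost full measure is
reminiscent of tightness proofs such as R\"ockner--Schmuland~\cite{RS}.
What appears to be new is Theorem~\ref{thm-dist} and the resulting route to
Theorem~\ref{thm-main}.

Section~\ref{sect-prelim} fixes the notation.
Theorem~\ref{thm-dist} is proved in Section~\ref{sect-dist}, and
Theorem~\ref{thm-main} at the beginning of Section~\ref{sect-open}.
The rest of that section contains the proof of Corollary~\ref{cor-qcont}
and an example showing that without a Poincar\'e inequality even measurable
$p$-path open sets can fail to be quasiopen.

\section{Notation and preliminaries}\label{sect-prelim}

Let $1\le p<\infty$, and let $(X,d)$ be a metric space with a complete
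Borel measure $\mu$.
Except in Example~\ref{ex-rug}, the assumptions of Theorem~\ref{thm-main}
are in force.
Balls are open, $\lambda B(x,r)=B(x,\lambda r)$, and
$f_B=\mu(B)^{-1}\int_B f\,d\mu$.
That $\mu$ is \emph{doubling} means that $0<\mu(2B)\le C\mu(B)<\infty$ for all
balls $B$.
Since $X$ is also complete, its closed bounded subsets are compact.
The letter $C$ denotes constants depending only on $X$, $\mu$ and $p$.

Curves are rectifiable and are parameterized by arc length on a compact
interval $[0,l_\ga]$, unless we say otherwise.
Constant curves are admitted only when computing the distances~\eqref{eq-dist}.
A property holds for \emph{$p$-almost every curve} if there is a Borel
function $0\le\rho\in L^p(X)$ such that it holds for all curves $\ga$ with
$\int_\ga\rho\,ds<\infty$.

A Borel function $g\ge0$ is an \emph{upper gradient} of $f$ if
\[
   |f(\ga(0))-f(\ga(l_\ga))|\le\int_\ga g\,ds
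   \quad\text{for all curves }\ga,
\]
the left-hand side being read as $\infty$ if either value is infinite.
The \emph{$p$-Poincar\'e inequality} says that, for some $\lambda\ge1$,
\[
   \frac1{\mu(B)}\int_B|f-f_B|\,d\mu
   \le C\diam(B)\biggl(\frac1{\mu(\lambda B)}\int_{\lambda B}g^p\,d\mu\biggr)^{1/p}
\]
whenever $B$ is a ball, $f$ is integrable and $g$ is an upper gradient of $f$.

The \emph{Newtonian space} $\Np(X)$ consists of the everywhere defined
functions $f\in L^p(X)$ with an upper gradient in $L^p(X)$.
For measurable $U$, we write $f\in\Nploc(U)$ if each point of $U$ lies in a
ball $B$ such that $f\in\Np(B\cap U)$.
The \emph{capacity} of $E\subset X$ is
\[
   \Cp(E)=\inf\int_X(|f|^p+g^p)\,d\mu,
\]
with the infimum taken over all measurable $f$ with $f\ge1$ on $E$ and all
upper gradients $g$ of $f$.
It is countably subadditive, see \cite[Theorem~1.27]{BBbook}, and
clearly majorizes $\mu$.
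The abbreviation q.e.\ means outside a set of zero capacity.

\begin{deff}
A set $U\subset X$ is \emph{$p$-path open} if $\ga^{-1}(U)$ is relatively open in
$[0,l_\ga]$ for $p$-almost every curve $\ga$.
It is \emph{quasiopen} if there are open sets $G$ of arbitrarily small
capacity such that $U\cup G$ is open.
A function $u$ on $U$ is \emph{quasicontinuous} if there are open sets
$G\subset X$ of arbitrarily small capacity such that $u|_{U\setm G}$ is finite
and continuous.
\end{deff}

We need two textbook facts from measure theory.
By the Vitali--Carath\'eodory theorem \cite[Section~4.2]{HKST}, every
nonnegative function in $L^p(X)$ has a lower semicontinuous pointwise
majorant in $L^p(X)$.
By the weak type maximal inequality \cite[Lemma~3.12]{BBbook},
if $0\le h\in L^1(X)$ and $t>0$, then
\begin{equation}\label{eq-weak}
   \mu\Bigl(\,\bigcup\{B: B\text{ is a ball with }h_B>t\}\Bigr)
   \le\frac Ct\int_X h\,d\mu.
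\end{equation}

\section{Weighted distances and capacity}\label{sect-dist}

The distance $d_\sigma$ may be infinite, but it is symmetric, satisfies the
triangle inequality, and $d_\sigma\ge kd$ if $\sigma\ge k$.
We put $d_\sigma(x,A)=\inf_{y\in A}d_\sigma(x,y)$, with $\inf\varnothing=\infty$.

\begin{lemma}\label{lem-lsc}
Let $\sigma:X\to[1,\infty]$ be lower semicontinuous and let $A\subset X$ be closed.
Then $d_\sigma(\,\cdot\,,A)$ is lower semicontinuous.
For $0<a<\infty$, the function $u=\min\{d_\sigma(\,\cdot\,,A),a\}$ has
the upper gradient $\sigma\chi_{X\setm A}$.
\end{lemma}

\begin{proof}
Suppose that $x_n\to x$ and $d_\sigma(x_n,A)<b<\infty$ for all $n$.
We must show that $d_\sigma(x,A)\le b$.
Choose curves $\ga_n:[0,l_n]\to X$ from $x_n$ to $A$ with
$\int_{\ga_n}\sigma\,ds<b$.
Then $l_n<b$, and we extend $\ga_n$ to be constant on $[l_n,b]$.
By Ascoli's theorem we may assume that $l_n\to l$ and that $\ga_n$ converges
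uniformly to a $1$-Lipschitz map $\ga$.
As $\ga(0)=x$ and $\ga(l)\in A$, Fatou's lemma gives
\[
   d_\sigma(x,A)\le\int_0^l\sigma(\ga(t))\,dt
   \le\liminf_{n\to\infty}\int_0^{l_n}\sigma(\ga_n(t))\,dt\le b.
\]

Next, every curve $\ga$ from a point $x$ to a point $y$ satisfies
$u(x)\le u(y)+\int_\ga\sigma\chi_{X\setm A}\,ds$.
If $\ga$ avoids $A$, this is the triangle inequality.
Otherwise, $u(x)$ is at most the integral of $\sigma$ along $\ga$ up to its
first point in $A$.
Reversing $\ga$ completes the proof.
\end{proof}

Now fix a lower semicontinuous function $0\le\rho\in L^p(X)$.
For $k=1,2,\ldots$, let
\[
   \Om_k=\bigcup\{B: B\text{ is a ball with }(\rho^p)_B>k^p\}
   \quad\text{and}\quad E_k=X\setm\Om_k.
\]
Then $E_k$ is closed.
Applying \eqref{eq-weak} with $t=k^p/2$ and
$h=\rho^p\chi_{\{\rho^p>t\}}\ge\rho^p-t$ shows that
$k^p\mu(\Om_k)\le C\int_{\{\rho^p>k^p/2\}}\rho^p\,d\mu\to0$.
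Consequently,
\begin{equation}\label{eq-small}
   \int_{\Om_k}(\rho+k)^p\,d\mu\to0\quad\text{as }k\to\infty.
\end{equation}
The Poincar\'e inequality is used only in the next lemma.

\begin{lemma}\label{lem-good}
If $x,y\in E_k$, then $d_{\rho+k}(x,y)\le Ck\,d(x,y)$.
\end{lemma}

\begin{proof}
Let $\sigma=\rho+k$, $R=d(x,y)>0$ and $0<a<d_\sigma(x,y)$.
By Lemma~\ref{lem-lsc}, $d_\sigma(\,\cdot\,,y)>a$ on some closed neighbourhood
$A$ of $x$, which we take to be bounded.
The same lemma shows that
\[
   f=a-\min\{d_\sigma(\,\cdot\,,A),a\}
\]
is upper semicontinuous and has $\sigma$ as an upper gradient.
It is bounded with bounded support, and thus integrable.
Moreover, $f$ is continuous at $x$, since $f=a$ on $A$.
It is also continuous at $y$, since $f\ge0=f(y)$ and $f$ is upper semicontinuous.

Let $B_0=B(x,2R)$, and for $i\ge1$ let $B_i=B(x,2^{1-i}R)$ and
$B_{-i}=B(y,2^{1-i}R)$.
Consecutive balls are nested and have comparable measures.
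Each $\lambda B_i$ contains a point of $E_k$, so
$((\sigma^p)_{\lambda B_i})^{1/p}\le2k$.
The Poincar\'e inequality therefore yields
\begin{align*}
   a=f(x)-f(y)&=\sum_{i=-\infty}^\infty(f_{B_{i+1}}-f_{B_i})
   \le C\sum_{i=-\infty}^\infty\frac1{\mu(B_i)}\int_{B_i}|f-f_{B_i}|\,d\mu\\
   &\le C\sum_{i=-\infty}^\infty2^{-|i|}Rk\le CkR.
\end{align*}
Now let $a\nearrow d_\sigma(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dist}]
For each $j\ge1$, use \eqref{eq-small} to choose $k=k_j$ so that
$2j^p\int_{\Om_k}(\rho+k)^p\,d\mu<2^{-j}\eps$, and let
\[
   G_j=\{x\in X:d_{\rho+k}(x,E_k)>1/j\}.
\]
By Lemma~\ref{lem-lsc}, $G_j$ is open, and the Borel function
$\min\{jd_{\rho+k}(\,\cdot\,,E_k),1\}$ has the upper gradient
$j(\rho+k)\chi_{\Om_k}$.
This function equals $1$ on $G_j$ and vanishes outside $\Om_k$, so
\[
   \Cp(G_j)\le\mu(\Om_k)+j^p\int_{\Om_k}(\rho+k)^p\,d\mu<2^{-j}\eps.
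\]
Hence $G=\bigcup_{j=1}^\infty G_j$ is open and $\Cp(G)<\eps$.

Let $x,y\in X\setm G$, $j\ge1$ and $k=k_j$.
There are $x',y'\in E_k$ such that $d_{\rho+k}(x,x')$ and $d_{\rho+k}(y,y')$
are less than $2/j$.
As $d_{\rho+k}\ge kd$, we have $kd(x',y')\le kd(x,y)+4/j$.
Lemma~\ref{lem-good} then gives
\[
   d_{\rho+1}(x,y)\le d_{\rho+k}(x,y)\le\frac4j+Ck\,d(x',y')
   \le\frac{4+4C}{j}+Ck_j\,d(x,y),
\]
which is \eqref{eq-main}.
The last assertion follows from this and $d\le d_{\rho+1}$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-path open sets and quasicontinuity}\label{sect-open}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose $0\le\rho\in L^p(X)$ such that $\ga^{-1}(U)$ is relatively open whenever
$\int_\ga\rho\,ds<\infty$.
By the Vitali--Carath\'eodory theorem, we may take $\rho$ lower semicontinuous.
Given $\eps>0$, let $G$ be the set provided by Theorem~\ref{thm-dist}.
If $U\cup G$ is not open, then there are points $x_n\notin U\cup G$ converging to
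some $x\in U\setm G$.
By \eqref{eq-main}, $d_{\rho+1}(x,x_n)\to0$.
After passing to a subsequence, we thus find curves $\ga_n$ from $x$ to $x_n$ with
$\int_{\ga_n}(\rho+1)\,ds<2^{-n}$.
Traverse $\ga_1$ there and back, then $\ga_2$ there and back, and so on, and
end at $x$.
Since $l_{\ga_n}<2^{-n}$, this defines a rectifiable curve $\ga$, and
$\int_\ga\rho\,ds\le2$.
But $\ga(l_\ga)=x\in U$, while $\ga$ visits the points $x_n\notin U$ at times
tending to $l_\ga$.
This contradicts the choice of $\rho$.
So $U\cup G$ is open, and $U$ is quasiopen.

Finally, let $H_i$ be such a set $G$ for $\eps=1/i$.
Then $U$ differs from the Borel set $\bigcap_i(U\cup H_i)$ by a subset of the
null set $\bigcap_iH_i$, and is therefore measurable.
\end{proof}

We turn to Corollary~\ref{cor-qcont}, where the deduction follows the lines
of \cite[Section~4]{BBM}.
Recall that $\Cp(Z)=0$ if and only if $\mu(Z)=0$ and $p$-almost every curve
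avoids $Z$, see \cite[Proposition~1.48]{BBbook}.
We also use the following well-known fact.
\begin{equation}\label{eq-avoid}
   \text{If $\Cp(H_i)\to0$, then $p$-almost every curve avoids some $H_i$.}
\end{equation}
Indeed, along a subsequence there are $f_i\ge1$ on $H_i$, with upper gradients
$g_i$, such that $\sum_i(|f_i|+g_i)$ has a Borel majorant $\rho\in L^p(X)$.
If $\ga$ meets every $H_i$, then $|f_i(\ga(t))|+\int_\ga g_i\,ds\ge1$ for all $i$ and $t$,
and summing over $i$ forces $\int_\ga\rho\,ds=\infty$.
Note that \eqref{eq-avoid} immediately gives Shanmugalingam's observation that
quasiopen sets are $p$-path open.

\begin{proof}[Proof of Corollary~\ref{cor-qcont}]
Let $Z=\{x\in U:|u(x)|=\infty\}$.

(a) Necessity follows from the definition and \eqref{eq-avoid}.
For sufficiency, note that $p$-almost every curve $\ga$ in $X$ avoids $Z$, has
$\ga^{-1}(U)$ relatively open, and has no subcurve in $U$ along which $u$ is
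discontinuous.
Hence $Z$ and the sets $\{u>q\}$ and $\{u<q\}$, with rational $q$, are $p$-path open.
By Theorem~\ref{thm-main} and subadditivity, there is an open set $G$ with
$\Cp(G)<\eps$ whose union with each of these countably many sets is open.
Then $G'=G\cup Z$ is open, $\Cp(G')<\eps$, and $u|_{U\setm G'}$ is finite and continuous.

(b) Cover $U$ by countably many balls $B_i$ such that $u$ has an upper gradient
$g_i\in L^p(B_i\cap U)$ in $B_i\cap U$, and extend $g_i$ by zero.
For $p$-almost every curve $\ga$ in $X$, the set $\ga^{-1}(U)$ is relatively open
and every $g_i$ is integrable along $\ga$.
For such $\ga$, the upper gradient inequality shows that $u\circ\ga$ is finite and
continuous on $\ga^{-1}(U)$.
Since also $\mu(Z)=0$, we get $\Cp(Z)=0$, and (a) applies.
\end{proof}

The role of the Poincar\'e inequality in Theorem~\ref{thm-main} is not just to
make $U$ measurable, as the following example shows.

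\begin{example}\label{ex-rug}
Equip $X=[0,1]^2$ with the Lebesgue measure and the metric
$d((s,t),(s',t'))=|s-s'|+|t-t'|^{1/2}$.
Then $X$ is compact, the measure is doubling, and all rectifiable curves are
horizontal.
Let $N\subset[0,1]$ be nonmeasurable and $U=X\setm(\{0\}\times N)$.
Then $U$ is $p$-path open, and it is measurable since its complement is a null set.

Suppose that $G$ and $U\cup G$ are open, and let $T=\{t:(0,t)\in G\}$.
If $f\ge1$ on $G$ and $g$ is an upper gradient of $f$, then
$\int_0^1(|f|+g)(s,t)\,ds\ge1$ for almost every $t\in T$.
Hence $T$ has length at most $2\Cp(G)^{1/p}$.
Moreover, $N\setm T=\{t:(0,t)\notin U\cup G\}$ is closed.
If $\Cp(G)$ could be made arbitrarily small, then $N$ would be measurable.
So $U$ is not quasiopen.

All functions in $\Np(X)$ are quasicontinuous, since by
\cite[Theorem~1.6]{EBPC} this holds in every locally complete separable space
in which balls have positive and finite measure.
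Thus the word ``Borel'' in \cite[Theorem~1.4]{BBM} cannot be changed to
``measurable'', which answers the second open problem in \cite[Section~5]{BBM}.
\end{example}

\end{document}
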